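\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{propintro}[thmintro]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\Sc}{\mathrm{sc}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Wr}{\mathrm{wr}}
\newcommand{\af}{\mathrm{aff}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\unip}{\mathrm{unip}}

\begin{document}

\title[Unipotent representations and rank one]{The local Langlands correspondence
for unipotent representations,\\ by reduction to rank one}
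\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E50; Secondary 11S37, 20C08, 20G25}

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field, split
over an unramified extension. Solleveld matched its irreducible unipotent
representations with its unramified enhanced L-parameters, compatibly with central
characters, temperedness, cuspidal supports and parabolic induction. We give a
shorter proof of his theorem.

The Hecke algebras on the two sides are determined by divisors that come from Levi
subgroups of corank one, so they need only be compared in rank one. Of the known
cases of the correspondence we use just the supercuspidal case for simple adjoint
groups.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $K$ be a non-archimedean local field with uniformizer $\varpi$ and residue field
of order $q$. All reductive $K$-groups below are connected and split over an
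unramified extension, and one letter denotes both a group and its $K$-points. An
irreducible smooth representation of $G$ is unipotent if its restriction to some
parahoric subgroup contains a cuspidal unipotent representation of the finite
reductive quotient. These representations form a set $\Irr_\unip(G)$. The relevant
enhanced L-parameters that are trivial on inertia form a set $\Phi_{\nr,e}(G)$. We
give a new proof of the main theorem of \cite{Sol}.

\begin{thmintro}\label{thm:A}
One can choose, for all $G$ simultaneously, bijections
\[
\Phi_{\nr,e}(G)\longrightarrow\Irr_\unip(G):\quad(\phi,\rho)\mapsto\pi(\phi,\rho)
\]
such that the following hold.
\begin{enumerate}[(a)]
\item The bijection for $G_1\times G_2$ is the product of those for $G_1$ and $G_2$.
\item It commutes with twisting by the group $X_\Wr(G)$ of weakly unramified
characters.
\item $Z(G)$ acts on $\pi(\phi,\rho)$ by the character attached to $\phi$.
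\item Tempered representations correspond to bounded $\phi$.
\item Essentially square-integrable representations correspond to discrete $\phi$.
\item Supercuspidal representations correspond to cuspidal $(\phi,\rho)$.
\item On cuspidal objects, the bijection for a Levi subgroup $L$ is
$N_G(L)/L$-equivariant. These bijections carry the cuspidal support of
$(\phi,\rho)$ to that of $\pi(\phi,\rho)$.
\item If $P$ is a parabolic subgroup with Levi factor $Q$ and
$(\phi,\rho^Q)\in\Phi_{\nr,e}(Q)$ is bounded, then
\[
I_P^G\,\pi(\phi,\rho^Q)\cong\bigoplus\nolimits_\rho
\Hom_{\mc S^Q_\phi}(\rho^Q,\rho)\otimes\pi(\phi,\rho),
\]
where $(\phi,\rho)$ runs over the enhancements with the cuspidal support of
$(\phi,\rho^Q)$.
\item If $\phi$ has Langlands data $(P,\phi_b,\nu)$, then $\pi(\phi,\rho)$ is the
Langlands quotient of $I_P^G(\nu\otimes\pi(\phi_b,\rho))$.
\end{enumerate}
\end{thmintro}

Lusztig \cite{LusU1,LusU2} obtained a bijection for simple adjoint groups, by
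tabulating the Hecke algebras on both sides and matching the tables. Feng, Opdam and
Solleveld \cite{FOS} treated the supercuspidal representations of all $G$. The proof
in \cite{Sol} combines these two results with the Hecke algebras for L-parameters of
Aubert, Moussaoui and Solleveld \cite{AMS3}. There is now also a categorical
correspondence, due to Zhu \cite{Zhu}, which needs far more machinery.

We keep the strategy of comparing Hecke algebras, and three of the inputs of
\cite{Sol}: unipotent types, the parametrization in \cite{AMS3}, and the
supercuspidal correspondence for \emph{simple adjoint} groups. They are stated in
Sections \ref{sec:galois}--\ref{sec:cusp}. We dispense with Lusztig's matching of
Hecke algebras and his tables in higher rank, with the results of \cite{FOS} for
non-adjoint groups, with equivariance under automorphisms of root data, and with the
analysis of conjugacy classes of Levi subgroups in \cite{Sol}.

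The reason is that an affine Hecke algebra can be recovered from one divisor in its
torus for each simple root (Lemma \ref{lem:rigid}). The divisor even determines how
the simple reflection acts, so equivariance under Weyl groups becomes a consequence.
For a maximal Levi subgroup $L$ of a group $M$ we obtain a set $\mc D$ of
supercuspidal representations of $L$ and a set $\mc D^\vee$ of cuspidal parameters.
Theorem \ref{thm:A} follows formally from:

\begin{propintro}\label{prop:B}
The supercuspidal correspondences $\ell_L$ of Section \ref{sec:cusp} can be
normalized so that $\ell_L(\mc D)=\mc D^\vee$ for all pairs $(M,L)$. Both sets meet
every $X_\nr(L)$-orbit.
\end{propintro}

This is checked case by case in Section \ref{sec:rank1}, for $GL_2(D)$, six classical
families and four exceptional groups. The check involves a sign that the labels of a
Hecke algebra do not see. For instance, for $E_7\subset E_8$ the set $\mc D$ has two
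parts, with central characters of opposite sign, and (c) and (g) together specify
which is which. We did not find these signs in the papers cited above. Lemma
\ref{lem:sign} computes them by putting $q=-1$, in the spirit of Ennola duality.

Several ideas are borrowed. Describing Hecke algebras by rank one intertwining
operators goes back to \cite{LusGr,Hei}. Clifford theory along isogenies was used in
\cite{Ree,FOS}, and the extension from tempered representations in \cite{ABPS2}. The
effect of the signs of Hecke algebra generators on L-parameters is studied in
\cite{BHS}.

\section{Dual groups and affine Hecke algebras}\label{sec:prelim}

Every group comes with a maximal split torus and a minimal parabolic subgroup
containing it. Parabolic and Levi subgroups are standard unless stated otherwise.
The group $\mc S_\phi$ is the component group of the preimage in $G^\vee_\Sc$ of
$Z_{G^\vee}(\phi)Z(G^\vee)/Z(G^\vee)$. As in \cite{FOS}, we extend the Kottwitz
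character of $G$ to a character $\zeta$ of $Z(G^\vee_\Sc)$, and call
$\rho\in\Irr(\mc S_\phi)$ relevant if this centre acts by $\zeta$. We take $\zeta$
such that it induces a character of the same kind for each Levi subgroup
\cite[Lemma 7.4]{AMS1}. Levi subgroups, direct factors and adjoint groups inherit
all these data.

We identify $X_\Wr(G)$ with $Z(G^\vee)_\Fr$. Its identity component is the group
$X_\nr(G)$ of unramified characters. For a Levi subgroup $L$ we have
\begin{equation}\label{eq:wr}
X_\Wr(L)=X_\Wr(G)\,X_\nr(L)=X_\Wr(G)\,X_\Wr(L/Z(G)),
\end{equation}
where the factors stand for their images. We identify $W(G,L)=N_G(L)/L$ with
$N_{G^\vee}({}^LL)/L^\vee$, by \cite[Proposition 3.1]{ABPS1}. Let $\Delta$ be the set
of simple roots of the split centre of $L$. Each $\alpha\in\Delta$ determines a Levi
subgroup $M_\alpha$ in which $L$ is maximal.

Let $\mf s$ be an $X_\nr(L)$-orbit of supercuspidal representations, or of cuspidal
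parameters. It is a torsor under a complex torus. Each of its points is uniquely the
twist of a unitary (or bounded) point by a positive unramified character. Suppose
that $W=W(G,L)$ stabilizes $\mf s$ and is generated by reflections $s_\alpha$,
$\alpha\in\Delta$. Consider functions
\begin{equation}\label{eq:c}
c_\alpha=\frac{(1-q_\alpha\theta_\alpha)(1+q'_\alpha\theta_\alpha)}{1-\theta_\alpha^2},
\qquad q_\alpha\ge q'_\alpha\ge1,\quad q_\alpha>1 .
\end{equation}
Here $\theta_\alpha\in\mc O(\mf s)^\times$ transforms under $X_\nr(L)$ by evaluation
at an element of $L$ in the direction of the coroot $\alpha^\vee$. The reflection
$s_\alpha$ inverts $\theta_\alpha$ and fixes the poles of $c_\alpha$. In particular
$|\theta_\alpha|=1$ at unitary points.

Let $\mc H(\mf s,W,c)$ be the subalgebra of $\C(\mf s)\rtimes W$ generated by
$\mc O(\mf s)$ and the elements $T_{s_\alpha}=(1+s_\alpha)c_\alpha-1$. By
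\cite[\S3 and Proposition 5.2]{LusGr}, this is the Bernstein presentation of an
affine Hecke algebra with labels $q_\alpha,q'_\alpha$. A finite dimensional module
is \emph{tempered}, or \emph{essentially discrete series}, if its
$\mc O(\mf s)$-weights satisfy Casselman's inequalities for temperedness, or for
square-integrability modulo the centre up to a twist.

\begin{lem}\label{lem:rigid}
The zero set of $c_\alpha$ determines $c_\alpha$ and the action of $s_\alpha$ on
$\mf s$. Hence these zero sets determine $\mc H(\mf s,W,c)$.
\end{lem}
\begin{proof}
The positive unramified characters trivial on $Z(M_\alpha)$ form a one-parameter
group. Move each zero along this group until it becomes unitary modulo
$X_\nr(M_\alpha)$. By \eqref{eq:c} the resulting points are exactly the poles. All
zeros and poles are simple, and $c_\alpha$ tends to $1$ at the end of these lines
where $\theta_\alpha\to0$. This determines $c_\alpha$. Finally, $s_\alpha$ is an
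automorphism of the torsor $\mf s$ with known linear part, and it fixes the poles.
\end{proof}

\section{Hecke algebras on the Galois side}\label{sec:galois}

Let $L$ be a maximal Levi subgroup of $M$, and let $V$ be the Lie algebra of the
unipotent radical of the corresponding parabolic subgroup of $M^\vee$. Write a
cuspidal unramified parameter for $L$ as $(\nu\phi_b,\rho)$, with $\phi_b$ bounded
and $\nu\in Z(L^\vee)^{\Fr,\circ}$ positive. Let $V'\subset V$ be the fixed space of
$\phi_b(\Fr)$. If $V'\ne0$, let $\gamma$ be the smallest weight of
$Z(L^\vee)^{\Fr,\circ}$ on $V'$, and let $d$ be the dimension of the largest
irreducible $SL_2(\C)$-summand of $V'$. We define $\mc D^\vee$ by the conditions
\begin{equation}\label{eq:Dvee}
V'\ne0\qquad\text{and}\qquad\gamma(\nu)=q^{-(d+1)/2}.
\end{equation}
For $M=M_\alpha$ we write $\mc D^\vee_\alpha$.

To an $X_\nr(L)$-orbit $\mf s^\vee$ of cuspidal parameters, \cite[\S3]{AMS3} attaches
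an affine Hecke algebra with torus $\mf s^\vee$, extended by a twisted group
algebra. The Weyl group and the extending group together make up the stabilizer of
$\mf s^\vee$ in $W(G,L)$. The algebra is glued from Lusztig's graded Hecke algebras
for the centralizers of the elements $\phi_b(\Fr)$, and we specialize their variable
$r$ to $\frac12\log q$. In such a graded algebra the root $\gamma$ has label $d+1$
\cite[5.2]{LusU2}. So if $\mc D^\vee_\alpha$ meets $\mf s^\vee$, then $s_\alpha$ lies
in the Weyl group, and $\mc D^\vee_\alpha\cap\mf s^\vee$ is the zero set of the
associated function $c^\vee_\alpha$. If these $s_\alpha$ generate $W(G,L)$, no
extending group is left, and the results of \cite{AMS3} read as follows.

\begin{thm}[Aubert--Moussaoui--Solleveld]\label{thm:AMS}
Suppose that every $\mc D^\vee_\alpha$ meets $\mf s^\vee$, and that the $s_\alpha$
generate $W=W(G,L)$. There is a canonical bijection
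$(\phi,\rho)\mapsto\bar M(\phi,\rho)$ from the bounded enhanced parameters with
cuspidal support in $\mf s^\vee$ to the irreducible tempered modules of
$\mc H(\mf s^\vee,W,c^\vee)$. It has these properties.
\begin{enumerate}[(i)]
\item The central character of $\bar M(\phi,\rho)$ is the cuspidal support of
$(\phi,\rho)$.
\item $\bar M(\phi,\rho)$ is essentially discrete series if and only if $\phi$ is
discrete.
\item For a Levi subgroup $Q\supset L$, induction from the subalgebra
$\mc H(\mf s^\vee,W(Q,L),c^\vee)$ sends $\bar M(\phi,\rho^Q)$ to
$\bigoplus_\rho\Hom_{\mc S_\phi^Q}(\rho^Q,\rho)\otimes\bar M(\phi,\rho)$, summed as
in Theorem \ref{thm:A}.h.
\end{enumerate}
\end{thm}

This is the bounded case of \cite[Theorem 3.18]{AMS3} and of the lemma on induction
that follows it. The construction takes place in centralizers in $G^\vee_\Sc$. These
factor over direct products and do not change when a parameter is multiplied by an
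element of $Z(G^\vee)$. The bijection therefore respects direct products and twists
by unitary elements of $X_\Wr(G)$.

\section{Hecke algebras of unipotent types}\label{sec:types}

An $X_\Wr(L)$-orbit of supercuspidal unipotent representations of $L$ consists of
the irreducible representations that contain a given pair $(P_v,\sigma)$. Here $v$
is a vertex in the apartment of $L_\ad$, and $\sigma$ is a cuspidal unipotent
representation of the parahoric subgroup $P_v\subset L$. Let $\mathbb A_v$ be the
preimage of $v$ in the apartment of $G$, and let $\mf f$ be a facet that is open in
$\mathbb A_v$. Let $W_{\mf f}$ be the stabilizer of $\mathbb A_v$ in the
Iwahori--Weyl group of $G$, modulo the Weyl group of the parahoric subgroup
$P_{\mf f}$. We use the following facts from \cite{Mor1,Mor2} and \cite[\S1]{LusU1}.

\begin{enumerate}[(T1)]
\item $(P_{\mf f},\sigma)$ is a type for the representations with cuspidal support
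in the given orbit. It is a cover of $(P_{\mf f}\cap Q,\sigma)$ for every Levi
subgroup $Q\supset L$. All unipotent representations arise from such types.
\item $W_{\mf f}=W_\af\rtimes\Omega_{\mf f}$. The abelian group $\Omega_{\mf f}$
stabilizes $\mf f$, and $W_\af$ is generated by reflections of $\mathbb A_v$, one in
each wall of $\mf f$.
\item The Hecke algebra of the type is the Iwahori--Hecke algebra of $W_\af$
extended by $\Omega_{\mf f}$, with $T_w$ supported on $P_{\mf f}wP_{\mf f}$. The
parameter of a wall exceeds $1$. It is the ratio of the degrees of the two
constituents of $\Ind\,\sigma$ in the finite reductive group of that wall. The
Iwahori--Hecke algebra of $W_\af$ is the same for $G$ and $G_\ad$.
\end{enumerate}

\begin{prop}\label{prop:types}
Let $\mf s$ be an $X_\nr(L)$-orbit of supercuspidal unipotent representations.
\begin{enumerate}[(a)]
\item $W=W(G,L)$ is generated by reflections $s_\alpha$ $(\alpha\in\Delta)$ and
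stabilizes $\mf s$. It acts transitively on the (not necessarily standard) parabolic
subgroups with Levi factor $L$.
\item The Bernstein block of $\mf s$ is equivalent to the module category of an
algebra $\mc H(\mf s,W,c)$, in which $c_\alpha$ depends only on $M_\alpha$.
\item These equivalences can be chosen for all groups at once, compatibly with
direct products and with $X_\Wr(G)$, and such that the normalized Jacquet functor to
any $Q\supset L$ becomes restriction to $\mc H(\mf s,W(Q,L),c)$.
\end{enumerate}
\end{prop}
\begin{proof}
The affine root hyperplanes cut $\mathbb A_v$ into facets. By (T2), $W_\af$ permutes
the open ones transitively, so it contains the reflection in each of these
hyperplanes. Its group of linear parts therefore contains a reflection for every
root of the split centre of $L$, and is transitive on Weyl chambers. That group lies
in $W$, which acts freely on Weyl chambers. So it equals $W$. This proves (a), apart
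from the stability of $\mf s$.

It also shows that $W_{\mf f}=\Lambda\rtimes W$, where $\Lambda=N_L(P_v)/P_v$ acts by
translations and $W$ is the stabilizer in $W_\af$ of any special point $x$. The
torsion of $\Lambda$ acts trivially on $\mathbb A_v$, so it is central. Decomposing
(T3) along its characters gives a direct sum of affine Hecke algebras.

To fix $x$, choose for each $(M_\alpha,L,v)$ a hyperplane in $\mathbb A_v$ parallel
to $\ker\alpha$ with the largest parameter. We make this choice, like that of $v$,
in the simple factors of the adjoint groups, always taking the first candidate in a
fixed order. It is then compatible with direct products. Let $x$ be a point where
the hyperplanes for all $\alpha\in\Delta$ meet. It is special, and it serves for
every $Q\supset L$ as well. Take $\mf f$ adjacent to $x$, such that the Bernstein
elements $\theta_\lambda$ are positive multiples of $T_\lambda$ for those
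$\lambda\in\Lambda$ that are positive for the standard parabolic subgroup.

By (T1) and \cite[\S7--8]{BuKu}, the Hecke algebra for $Q$ embeds in that for $G$.
The embeddings are transitive, they turn Jacquet functors into restriction, and they
send the basis element of a positive $w$ to a multiple of $T_w$. For $Q=L$ the
algebra is $\C[\Lambda]$, the ring of functions on $X_\Wr(L)\mf s$. Its image is thus
the span of the $\theta_\lambda$. A generator $T_{s_\alpha}$ for $Q$ goes to a
multiple of the same generator for $G$. Both satisfy one quadratic relation, with
parameter greater than $1$, so the multiple is $1$.

The Bernstein presentation now gives (b) and (c). If $s=s_\alpha$ and the reflection
$s'$ in the next parallel hyperplane have parameters $q^A\ge q^B$, then
\begin{equation}\label{eq:labels}
q_\alpha=q^{(A+B)/2},\qquad q'_\alpha=q^{(A-B)/2},
\end{equation}
and $\theta_\alpha$ belongs to the positive one of the translations $ss'$, $s's$.
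Twisting by $X_\Wr(G)$ fixes the $T_{s_\alpha}$ and translates $X_\Wr(L)\mf s$.

It remains to identify the action of $W$ on $\mf s$ in this presentation with the
natural one. The weights of an induced module form an orbit for the first action,
and by the geometric lemma also for the second. As $\mf s$ is irreducible, each $w$
acts in the first way as some $w'$ does in the second. Comparing linear parts gives
$w=w'$. In particular the natural action stabilizes $\mf s$.
\end{proof}

By (a), $L$ is conjugate to no other standard Levi subgroup. By (c), the weights of
a module are the constituents of the Jacquet module for $L$. Casselman's criteria
\cite{Ren} therefore show that the equivalence matches tempered representations with
tempered modules, and essentially square-integrable representations with essentially
discrete series modules.

For $L$ maximal in $M$, let $\mc D$ be the union over all $\mf s$ of the zero sets of
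$c_\alpha$. It consists of the weights of the essentially discrete series modules,
so it does not depend on the choices above.

\section{Supercuspidal representations}\label{sec:cusp}

\begin{thm}[\cite{Mor3,LusU1,LusU2,FeOp}, {\cite[\S3--12]{FOS}}]\label{thm:adjoint}
For $S$ absolutely simple and adjoint, there is an $X_\Wr(S)$-equivariant bijection
$\ell_S$ from the supercuspidal unipotent representations to the cuspidal unramified
parameters.
\end{thm}

We need the following information from these references. If $S=PGL_1(D)$ is
anisotropic there is one orbit. We normalize $\ell_S$ by sending the trivial
representation to the \emph{principal} parameter, with $\Fr\mapsto(1,\Fr)$ and
regular unipotent element. For split $E_6$ and $E_7$, the centralizer of $\phi(\Fr)$
has type $A_2^3$ and $A_3^2A_1$ respectively, and the unipotent element is regular
in it.

For the adjoint group of a classical group $S_0$, the orbits are labelled by
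integers $a,b\ge0$ as below, where $t_a=a(a+1)/2$. Orthogonal groups have either
sign, and a star marks the unitary group of a form over the quaternion division
algebra.
\begin{center}
\begin{tabular}{c|c|c|c|c|l}
 & $S_0$ & finite group carrying $\sigma$ & $A$ & $B$ & Jordan blocks\\ \hline
1 & $SO_{2n+1}$ & $SO_{2a^2}\times SO_{4t_b+1}$ & $2a$ & $2b+1$ & $2m-1,2m-3,\dots$\\
2 & $SO_{2n}$ & $SO_{2a^2}\times SO_{2b^2}$ & $2a$ & $2b$ & $2m-1,2m-3,\dots$\\
3 & $SO^*_{2n}$ & $U_{t_a}\times SO_{2b^2}(q^2)$ & $2a+1$ & $4b$ & $2m-2,2m-6,\dots$\\
4 & $Sp_{2n}$ & $Sp_{4t_a}\times Sp_{4t_b}$ & $2a+1$ & $2b+1$ & $2m-1,2m-3,\dots$\\
5 & $U_n$ & $U_{t_a}\times U_{t_b}$ & $2a+1$ & $2b+1$ & $m-1,m-3,\dots$\\
6 & $Sp^*_{2n}$ & $U_{t_a}\times Sp_{4t_b}(q^2)$ & $2a+1$ & $4b+2$ & $2m-2,2m-6,\dots$
\end{tabular}
\end{center}
In the standard representation of $S_0^\vee$ the parameter is
$\phi_0=\phi_+\oplus\phi_-$, where Frobenius acts on $\phi_\pm$ by $\pm1$. (In row 5
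one first restricts to the unramified quadratic extension $E$.) The Jordan blocks of
$\phi_\pm$ are the positive numbers in the last column for $m=m_\pm$, where
\begin{equation}\label{eq:m}
\{m_+,m_-\}=\{(A+B)/2,\ |A-B|/2\}.
\end{equation}
In the small cases where $S_0$ is not absolutely almost simple, it is anisotropic,
and the table describes its principal parameter.

On any one orbit we may still multiply $\ell_S$ by an element of $X_\Wr(S)$. Section
\ref{sec:rank1} uses this freedom for some isotropic $S$. Weil restriction
\cite[Appendix]{FOS} and products define $\ell_S$ for all adjoint $S$.

\begin{prop}\label{prop:cusp}
The $\ell_S$ extend to bijections $\ell_L:\pi\mapsto(\phi_\pi,\rho_\pi)$ for all $L$,
compatible with $X_\Wr(L)$ and with direct products. If $y\in X_\Wr(L)$ and $\pi$ is
a constituent of $y\otimes\pi'$, with $\pi'$ pulled back from $L_\ad$, then
\begin{equation}\label{eq:funct}
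\phi_\pi=y\cdot(\text{image of }\phi_{\pi'}\text{ in }{}^LL).
\end{equation}
In particular, unitary representations correspond to bounded parameters.
\end{prop}
\begin{proof}
Put $S=L_\ad$ and $Y=X_\Wr(S)$, and let $Y_0$ be the kernel of $Y\to X_\Wr(L)$.
Choose a point $\pi_S$ in each $Y$-orbit, as a product of such points for the simple
factors. Let $Y_1\subset Y$ be its stabilizer and put
$(\phi_S,\rho_S)=\ell_S(\pi_S)$. We show that on both sides the objects above this
orbit are parametrized by
\begin{equation}\label{eq:param}
(y,\kappa)\in X_\Wr(L)/\mathrm{im}(Y_1)\ \times\ \Irr(Y_0\cap Y_1).
\end{equation}

Let $\Omega_L,\Omega_S$ be the images of the Kottwitz homomorphisms, dual to
$X_\Wr(L)$ and $Y$. The representation $\pi_S$ is compactly induced from an
extension of some $\sigma$ to the stabilizer of a vertex $v$. That stabilizer has
image $\Omega_v\subset\Omega_S$, whose annihilator is $Y_1$. The $L$-orbits in
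$S\cdot v$ are indexed by
\[
\Omega_S/\Omega_v\,\mathrm{im}(\Omega_L)=\Irr(Y_0\cap Y_1).
\]
Each such $\kappa$ gives an irreducible constituent $\pi_\kappa$ of the pullback of
$\pi_S$, compactly induced from the stabilizer in $L$ of a vertex in that orbit. The
irreducible representations of $L$ containing the same type are the
$y\otimes\pi_\kappa$. The stabilizer of $\pi_\kappa$ is the annihilator of the
preimage of $\Omega_v$ in $\Omega_L$, which is $\mathrm{im}(Y_1)$.

On the dual side, let $\tilde{\mc S}$ be the component group of
$\{h\in L^\vee_\Sc: h\phi_Sh^{-1}\in Z(L^\vee_\Sc)\phi_S\}$. The commutator with
$\phi_S(\Fr)$ gives a homomorphism $\tilde{\mc S}\to Y$ with kernel
$\mc S_{\phi_S}$. If $\phi$ is the image of $\phi_S$ in ${}^LL$, then $\mc S_\phi$ is
the preimage of $Y_0$. The stabilizer $\tilde{\mc S}_1$ of $\rho_S$ is an extension
of $Y_1$ by $\mc S_{\phi_S}$.

We claim that $\rho_S$ extends to a representation $\tilde\rho$ of
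$\tilde{\mc S}_1$. We may assume that $S$ is absolutely simple, and that $Y_1$ is
not cyclic. Then $S$ is an inner form of split $D_{2k}$ and $\Omega_v=1$. The element
of $\Omega_S$ defining the inner twist fixes every vertex of the alcove, so $S$ is
split and $\zeta=1$. As $Y_1=Y$, we have $\phi_+\cong\phi_-$ as representations of
$SL_2(\C)$. Let $C$ be the centralizer of $SL_2(\C)$ in $O(\phi_+)$, an abelian
group, and put $C^+=C\cap SO(\phi_+)$. Then $\tilde{\mc S}$ maps to $C\wr\Z/2$, and
$\rho_S$ factors through the image $C^+\times C^+$ of $\mc S_{\phi_S}$. It is
invariant under the interchange of the factors, so it equals $\rho_1\otimes\rho_1$.
Extend the character $\rho_1$ to $C$. Its tensor square extends to the wreath
product, which proves the claim. We choose $\tilde\rho$ factor by factor.

By Clifford theory, the irreducible representations of $\mc S_\phi$ above $\rho_S$
are
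\[
\rho_\kappa=\Ind_{\mc S_\phi\cap\tilde{\mc S}_1}^{\mc S_\phi}(\tilde\rho\otimes\kappa),
\qquad\kappa\in\Irr(Y_0\cap Y_1).
\]
The group $L^\vee$ is generated by its centre and the image of $L^\vee_\Sc$.
Relevance and cuspidality can be tested after restriction to $\mc S_{\phi_S}$. Hence
every cuspidal parameter for $L$ is of the form $(y\phi,\rho_\kappa)$, for a unique
$Y$-orbit. An equivalence between two of these comes from an element of
$\tilde{\mc S}$, which after adjustment by $\mc S_\phi$ lies in $\tilde{\mc S}_1$.
Such an element fixes $\tilde\rho\otimes\kappa$ and multiplies $y$ by its image in
$Y_1$. This gives \eqref{eq:param} again.

Put $\ell_L(y\otimes\pi_\kappa)=(y\phi,\rho_\kappa)$. All the stated properties can
be read off from this formula.
\end{proof}

\section{Comparison in rank one}\label{sec:rank1}

\subsection{A sign in finite groups}\

Let $\mathsf G$ be $Sp_{4t_a+2}(q)$, $U_{t_a+2}(q)$, ${}^2E_6(q)$ or $E_8(q)$, up to
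isogeny. Let $\mathsf R$ be the root subgroup of the highest root $\beta$, and let
$\mathsf P=\mathsf{LU}$ be its normalizer. Let $\sigma$ be a cuspidal unipotent
representation of $\mathsf L$. The Weyl element $n$ of the group $SL_2(q)$ attached
to $\beta$ acts trivially on the adjoint group of $\mathsf L$. So there is an
endomorphism $T_n$ of $\Ind_{\mathsf P}^{\mathsf G}\sigma$, given by the function on
$\mathsf Pn\mathsf P$ whose value at $n$ is the identity.

\begin{lem}\label{lem:sign}
The eigenvalue of $T_n$ of larger absolute value is real. In the four cases its sign
$\eta$ is $(-1)^a$, $(-1)^{t_a+a}$, $+1$ and $-1$.
\end{lem}
\begin{proof}
Write $|\mathsf U|=q^d$. The two constituents $\tau_1,\tau_2$ of $\Ind\,\sigma$ have
degrees in the ratio $1:q^A$, where by \cite[\S13.2]{Car}
\[
(d,A)=(4t_a+1,2a+1),\quad(2t_a+1,2a+1),\quad(21,9),\quad(57,15).
\]
The operator $T_n$ has trace $0$, and its two eigenvalues have product $-q^d$. They
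are therefore $\lambda_1=\eta q^{(d+A)/2}$ and $\lambda_2=-\eta q^{(d-A)/2}$, with
$\eta=\pm1$. We must show that $\eta(-1)^{(d+A)/2}=-1$.

Let $1\ne r\in\mathsf R$. It is central in the unipotent radical of a Borel
subgroup. So the Bruhat decomposition shows that $g^{-1}rg\in\mathsf Pn\mathsf P$
exactly when $g\in\mathsf Pn\mathsf P$. For these $q^d$ cosets $g\mathsf P$ we can
take $g^{-1}rg$ in $\mathsf R\,n\beta^\vee(\mathbb F_q^\times)\mathsf R$, where the
function defining $T_n$ is the identity. Thus $rT_n$ has trace $q^d\sigma(1)$. Put
$e_i=\dim\tau_i^{\mathsf R}$. Averaging over $\mathsf R$ gives
\begin{equation}\label{eq:trace}
\lambda_1e_1+\lambda_2e_2=(q-1)q^{d-1}\sigma(1).
\end{equation}
Since $\mathsf R$ is normal in $\mathsf P$, Mackey's formula gives
\begin{equation}\label{eq:mackey}
e_1+e_2=(1+q^{d-1})\sigma(1)+\sum\nolimits_w q^{k_w}
[\mathsf L:\mathsf L\cap w\mathsf Pw^{-1}]\dim\sigma^{\mathsf R_w}.
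\end{equation}
Here $w$ runs over the double cosets other than those of $1$ and $n$, and
$\mathsf R_w$ is trivial or a long root subgroup of $\mathsf L$.

All dimensions in these formulas are Laurent polynomials in $q$. Indeed, the
characteristic function of the set of rational long root elements is uniform
\cite[Theorem 2.7.11]{GeMa}. So the average of a unipotent character over this set
is a combination of Green function values, with coefficients independent of $q$.
These values are traces on the cohomology of the Springer fibre of $r$
\cite[\S2.8]{GeMa}. That fibre is a union of Schubert cells, so they are polynomials
in $q$.

By \eqref{eq:trace}, $\eta$ is now a rational function of $q$ with square $1$, hence
constant. We may therefore put $q=-1$. The degree $\sigma(1)$ does not vanish there
\cite[\S13.7--13.9]{Car}. The indices in \eqref{eq:mackey} do vanish, because the
order of $\mathsf L_\ad$ is divisible by $(q+1)^{\mathrm{rank}}$ and that of a proper
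parabolic subgroup is not. As $d$ and $A$ are odd, $e_1+e_2$ becomes $2\sigma(1)$ and
both $\lambda_i$ become $\eta(-1)^{(d+A)/2}$. The right side of \eqref{eq:trace}
becomes $-2\sigma(1)$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:B}}\

The set $\mc D$ meets every orbit by \eqref{eq:c}, so we only have to prove
$\ell_L(\mc D)=\mc D^\vee$.

\emph{Reductions.} Put $L'=L/Z(M)$. By \eqref{eq:wr}, every supercuspidal unipotent
$\pi$ of $L$ is a constituent of $y\otimes\pi'$, with $y\in X_\Wr(M)$ and $\pi'$
pulled back from $L'$. The element $\theta_\alpha$ lies in the Iwahori--Hecke algebra
of $W_\af$, which is common to $M$ and $M_\ad$. Hence $\pi\in\mc D$ if and only if
$\pi'\in\mc D$. By \eqref{eq:funct} the parameters of $\pi$ and $\pi'$ act in the
same way on $V$. So we may replace $M$ by any group with the same adjoint group.
Simple factors contained in $L$ play no role, and both sets are invariant under Weil
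restriction. We may thus assume that $M_\ad$ is absolutely simple.

The centre of $L'$ is an induced torus, so $L'\to L_\ad$ is onto on $K$-points. The
representations of $L'$ above one $X_\Wr(L_\ad)$-orbit then form a single orbit of
$X_\Wr(M_\ad)X_\nr(L')$. It is therefore enough to treat one $\mf s$ above each
$X_\Wr(L_\ad)$-orbit.

The type of $\mf f$ arises by deleting two Frobenius orbits from the affine Dynkin
diagram, and each remaining component must carry a cuspidal unipotent
representation. By the list in \cite[\S13.7]{Car}, this leaves the cases below. In
each we read the parameters $q^A,q^B$ of the two walls from \cite[\S13.2]{Car}. We
also name an element $z\in L$ that acts on every $\pi\in\mf s$ by a scalar $X(\pi)$.
By \eqref{eq:labels}, when $\theta_\alpha=\epsilon X$ the set $\mc D$ is given by
\begin{equation}\label{eq:D}
X=\epsilon\,q^{-(A+B)/2}\qquad\text{or}\qquad X=-\epsilon\,q^{-|A-B|/2}.
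\end{equation}
Here and below, an equation with exponent $0$ is to be omitted.

We find $\epsilon$ in one of two ways.
\begin{enumerate}[(S1)]
\item Suppose that both walls are as in Lemma \ref{lem:sign}, up to further factors,
with signs $\eta,\eta'$ and Weyl elements $n,n'$ such that $nn'=z$. Then $T_s$ and
$T_{s'}$ are positive multiples of $\eta T_n$ and $\eta'T_{n'}$. The function $X$
corresponds to a positive multiple of $T_z=T_nT_{n'}$. Hence $\epsilon=\eta\eta'$.
\item The reflection $s_\alpha$ inverts $X$ and fixes the points where
$\theta_\alpha=1$. So if $ss'$ is the translation by $z$, then $\theta_\alpha=\pm X$.
If it is the translation by $z^2$, then $\theta_\alpha=X^2$.
\end{enumerate}

\emph{The group $GL_2(D)$.} Let $D$ have degree $e$, and write
$\pi=(\chi_1\circ\mathrm{Nrd})\otimes(\chi_2\circ\mathrm{Nrd})$. The set $\mc D$ is
given by $\chi_1\chi_2^{-1}(\varpi)=q^{-e}$, the exponent of the twisted Steinberg
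representations. Let $S_e$ be the $e$-dimensional irreducible representation of
$SL_2(\C)$. Then $V=\chi_1\chi_2^{-1}\otimes S_e\otimes S_e$, so $d=2e-1$ and
\eqref{eq:Dvee} is the same condition.

\emph{Classical groups.} Here $L=GL_1(D)\times S_0$, with $S_0$ as in the table of
Section \ref{sec:cusp}. The algebra $D$ is quaternionic in rows 3 and 6, equals $E$
in row 5, and equals $K$ otherwise. Let $z$ be a uniformizer of $D$. The walls arise
by adding a hyperbolic plane to one of the two finite groups, and their parameters
are given by the tabulated $A,B$. The translation $ss'$ is $z$. There is one
exception: when $A$ or $B$ is $0$, both walls have the other parameter and $ss'$ is
$z^2$. By (S2), $\mc D$ has the form \eqref{eq:D} in all cases.

Let $\chi$ be the unramified character with $\chi(\Fr)=X$. Put $e=2$ for
quaternionic $D$ and $e=1$ otherwise. Outside row 5,
\[
V=(\chi\otimes S_e\otimes\phi_0)\ \oplus\ (\chi^2\otimes V_2),
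\]
where $V_2=\mathrm{Sym}^2S_e$ in row 1 and $V_2=\Lambda^2S_e$ otherwise. In row 5,
$V$ is the sum of $\Ind_E^K(\chi\otimes\phi_0)$ and a line on which Frobenius acts by
$(-1)^nX$. In that row $m_+\equiv n+1\pmod 2$, because $\phi_0$ is conjugate
self-dual of sign $(-1)^{n-1}$. In every row, \eqref{eq:Dvee} says that $\mc D^\vee$
is given by
\begin{equation}\label{eq:Dcl}
X=q^{-m_+}\qquad\text{or}\qquad X=-q^{-m_-}.
\end{equation}
(If $\phi_\pm=0$, the value comes from the second summand of $V$.) By \eqref{eq:m},
the sets \eqref{eq:D} and \eqref{eq:Dcl} agree when $m_+=m_-$. Otherwise we must show
that $\epsilon=1$ exactly when $m_+=(A+B)/2$.

In rows 4--6, (S1) applies, with $n,n'$ in the isometry group of the hyperbolic
plane.
\begin{itemize}
\item Row 4: $\epsilon=(-1)^{a+b}$ and $(A+B)/2=a+b+1$. Since $\det\phi_0=1$, the
dimension $m_+^2$ of $\phi_+$ is odd.
\item Row 5: $\epsilon=(-1)^{n+a+b}$ and $(A+B)/2=a+b+1$, while $m_+\equiv n+1$.
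\item Row 6: $\epsilon=(-1)^{t_a+a+b}$, which is $1$ exactly when
$a+2b\equiv0,1\pmod4$. Again $\dim\phi_+$ is odd. The blocks for $m=(A+B)/2$ have
total dimension $t_{a+2b+1}$, which is odd under the same condition.
\end{itemize}
In each of these rows the two members of \eqref{eq:m} are distinguished by the
stated parity, so the claim holds.

Now consider rows 1--3. If $S_0$ is anisotropic, take its trivial representation.
Then $\epsilon=1$, because the generators $T_s,T_{s'}$ are positive functions. The
largest Jordan block of the principal parameter lies in $\phi_+$, as required.

If $S_0$ is isotropic, its adjoint group $S$ is absolutely simple. Multiplying
$\ell_S$ by a central element of $S^\vee$ above $-1\in S_0^\vee$ interchanges $m_+$
and $m_-$. On each orbit we \emph{choose} the normalization for which the claim
holds. No conflict arises between these choices. Indeed, $S$ determines $S_0$ and
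$M$ among rows 1--3, except for triality in type $D_4$, and there the only orbit has
$m_+=m_-$. The arguments for all other cases work for any normalization of $\ell_S$
with $S$ isotropic.

\emph{Exceptional groups.} Take $M$ adjoint. There are four cases.
\begin{center}
\begin{tabular}{c|c|c|c|l}
$M$ & $L_\ad$ & walls & $A,B$ & eigenspaces on $V_1$\\ \hline
$E_7$ & $E_6$ & $E_7,\ E_7$ & $9,9$ & cube roots of $1$: $S_3\otimes S_3$\\
$E_8$ & $E_7$ & $E_8,\ E_7A_1$ & $15,1$ &
$\pm1$: $(S_5\oplus S_1)\otimes S_2$;\ \ $\pm i$: $S_4\otimes S_4$\\
${}^2E_6$ & $PU_6$ & ${}^2E_6,\ {}^2A_5A_1$ & $9,1$ &
$\pm1$: $S_3\otimes S_2$;\ \ $\pm i$: $S_3\oplus S_1$\\
nonsplit $E_7$ & $PSO^*_{12}$ & ${}^2E_6,\ {}^2A_7$ & $9,7$ &
$\pm i$: $S_4\otimes S_4$
\end{tabular}
\end{center}
In the first case let $z=z_0^2$, where $z_0$ is the value at $\varpi$ of the
minuscule coweight. Then (S2), applied to $z_0$, gives $\epsilon=1$. In the other
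cases $L$ is the centralizer of the coroot of the highest root $\beta$, and
$z=\beta^\vee(\varpi)$. Then (S1) gives $\epsilon=-1,+1,-1$, where we use that
$SL_2(q)$ has sign $+1$ and $U_8(q)$ has sign $-1$. So $\mc D$ is given by
\begin{equation}\label{eq:exc}
X=q^{-9};\quad X\in\{-q^{-8},q^{-7}\};\quad X\in\{q^{-5},-q^{-4}\};\quad
X\in\{-q^{-8},q^{-1}\}.
\end{equation}

On the dual side $V=V_1\oplus V_2$. The irreducible $L^\vee$-module $V_1$ has
dimension $27$, $56$, $20$, $32$. The space $V_2$ is zero in the first case, and a
line in the others. Write $\phi_\pi=y\phi_S$ as in \eqref{eq:funct}, and let $y$ act
on $V_1$ by the scalar $y_1$. Then $X=y_1^3$ in the first case. In the others
$X=y_1^2$, and this is also the action of $\phi_\pi(\Fr)$ on $V_2$.

By Section \ref{sec:cusp}, with $(a,b)=(3,0)$ in the last two cases, the connected
centralizer of $\phi_S(\Fr)$ has type $A_2^3$, $A_3^2A_1$, $A_1^3$, $A_3^2$. The
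unipotent element is regular in it. Restricting $V_1$ to this subgroup gives the
last column of the table, which lists each eigenspace of $\phi_S(\Fr)$ as a
representation of $SL_2(\C)$. Now \eqref{eq:Dvee} gives
\[
y_1^3=q^{-9};\quad y_1\in\{\pm iq^{-4},\pm q^{-7/2}\};\quad
y_1\in\{\pm q^{-5/2},\pm iq^{-2}\};\quad y_1\in\{\pm iq^{-4},\pm q^{-1/2}\},
\]
where the very last value comes from $V'=V_2$. These are the conditions
\eqref{eq:exc}. \qed

\section{The correspondence}\label{sec:LLC}

We prove Theorem \ref{thm:A}. Let $\mf s$ be an $X_\nr(L)$-orbit of supercuspidal
unipotent representations, and identify it with $\mf s^\vee=\ell_L(\mf s)$. By
Propositions \ref{prop:B} and \ref{prop:types}.a, the hypotheses of Theorem
\ref{thm:AMS} hold, and $c_\alpha$ and $c_\alpha^\vee$ have the same zeros. Lemma
\ref{lem:rigid} shows that $\ell_L$ is $W(G,L)$-equivariant and that
\begin{equation}\label{eq:equal}
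\mc H(\mf s,W,c)=\mc H(\mf s^\vee,W,c^\vee)\quad\text{inside }\C(\mf s)\rtimes W .
\end{equation}
Being an equality, this respects the subalgebras for Levi subgroups, twists and
direct products.

The group $W$ is transitive on Weyl chambers. So, on the dual side too, $L$ is
conjugate to no other standard Levi subgroup. As $W$ stabilizes $\mf s$, the
Bernstein components on both sides are indexed by the pairs $(L,\mf s)$. Theorem
\ref{thm:AMS}, Proposition \ref{prop:types} and \eqref{eq:equal} now give a bijection
$(\phi,\rho)\mapsto\pi(\phi,\rho)$ from the bounded part of $\Phi_{\nr,e}(G)$ to the
tempered part of $\Irr_\unip(G)$.

An arbitrary $\phi$ has unique standard Langlands data \cite{SiZi}. They consist of
a parabolic subgroup $P$ with Levi factor $Q$, a bounded parameter $\phi_b$ for $Q$,
and a positive $\nu\in X_\nr(Q)$ that is strictly dominant for $P$, with
$\phi=\nu\phi_b$. The relevant enhancements of $\phi$ for $G$ are those of $\phi_b$
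for $Q$ \cite[Theorem 7.10]{AMS1}. We \emph{define} $\pi(\phi,\rho)$ to be the
Langlands quotient of $I_P^G(\nu\otimes\pi(\phi_b,\rho))$. Unipotence depends only on
the cuspidal support, so the Langlands classification \cite{Ren} shows that this is
a bijection onto $\Irr_\unip(G)$. Properties (d) and (i) hold by construction.

(a), (b). Every step respects direct products and twists by unitary elements of
$X_\Wr(G)$. A positive element of $X_\Wr(G)$ just multiplies $\nu$, on both sides.

(e). On both sides the property forces $Q=G$ and is insensitive to $\nu$. For
bounded $\phi$ it follows from Theorem \ref{thm:AMS}.ii and the remarks after
Proposition \ref{prop:types}.

(f), (g). The weights of a module represent the cuspidal support of the
corresponding representation. So for bounded $\phi$, (g) is Theorem \ref{thm:AMS}.i.
In general, the cuspidal support of $\pi(\phi,\rho)$ is the twist by $\nu$ of that of
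$\pi(\phi_b,\rho)$. The same holds for parameters. Indeed, their cuspidal support is
computed in the centralizer of $\phi(\Fr)$ \cite[\S7]{AMS1}, which lies in $Q^\vee$
because $\nu$ is strictly dominant. Property (f) is the case $L=G$.

(h). Induction of modules is left adjoint to restriction. By Proposition
\ref{prop:types}.c and Bernstein's second adjointness, it corresponds to induction
from the parabolic subgroup opposite to $P$. On an irreducible unitary
representation this agrees with $I_P^G$, since both results are semisimple and have
the same character. Now apply Theorem \ref{thm:AMS}.iii.

(c). If $\phi(\Fr)\in yG^\vee_\der\rtimes\Fr$ with $y\in Z(G^\vee)$, then the
character of $Z(G)$ attached to $\phi$ is the restriction of $y\in X_\Wr(G)$
\cite[\S10.1]{Bor}. Passing to the cuspidal support changes neither this coset nor
the action of $Z(G)$. By \eqref{eq:wr}, the cuspidal support of $\pi(\phi,\rho)$ is
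$y\otimes\pi'$, with $y\in X_\Wr(G)$ and $\pi'$ a constituent of a representation
pulled back from $L/Z(G)$. Thus $Z(G)$ acts by $y$. By (g) and \eqref{eq:funct},
$\phi(\Fr)$ lies in $yG^\vee_\der\rtimes\Fr$. \qed

\end{document}
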